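\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}{\mathfrak{p}}

\title{On symmetric imaginaries and abelian groups interpretable in torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Perin, Pillay, Sklinos and Tent that the generic type of a non-cyclic torsion-free hyperbolic group $G$ is foreign to every interpretable abelian group. We let $\Z/p\times\Z/p$ permute the basis of a free group $F$ regularly, and show that, for $p$ large, an imaginary of $G*F$ of a given sort which is fixed by this action already lies in $G^{eq}$. One argument with normal forms covers all the sorts in the revised form of Sela's description of imaginaries. Neither definable simplicity nor internality is used.
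\end{abstract}

\section{Introduction}

After the solution of Tarski's problem \cite{Sel6,KM}, Sela showed that every torsion-free hyperbolic group has a stable theory \cite{Sel8}. It is therefore natural to ask which groups and fields these theories interpret, and how such structures relate to the ambient group.

A non-cyclic torsion-free hyperbolic group $G$ has a unique generic type $p_0^G$. The subject of this note is the main result of \cite{PPST}, according to which a realization of $p_0^G$ never forks with an element of an interpretable abelian group. The precise definition is recalled in Section~\ref{Generic}.

\begin{thmIntro}[Perin--Pillay--Sklinos--Tent]\label{For}
If $G$ is a non-cyclic torsion-free hyperbolic group, then $p_0^G$ is foreign to every abelian group interpretable in a model of $Th(G)$.
\end{thmIntro}

Passing to the additive group gives the following.

\begin{corIntro}
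The type $p_0^G$ is foreign to every interpretable field or skew field.
\end{corIntro}

The proof in \cite{PPST} has two halves. The first shows that $G$ is definably simple, so that Hrushovski's theorem on internal quotients of stable groups can be applied. The second shows that an interpretable abelian group acquires no new point when a free generator is added. This is done by summing copies of a new point and studying the sum under a family of commuting automorphisms of prime order. Both halves examine one by one the sorts in Sela's weak elimination of imaginaries \cite{SelIm}.

Sela's list of sorts has since been enlarged, following observations of Guirardel (see the introduction of \cite{SelIm}, and \cite[\S3.1]{Skl}). For free groups, Sklinos \cite{Skl} works with the revised list and proves much more than Theorem~\ref{For}, namely that interpretable abelian groups are internal to families of centralizers and that no infinite field is interpretable. His proof counts orbits for the various sorts, and uses Diophantine envelopes, test sequences and implicit function theorems.

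We derive Theorem~\ref{For} from a single statement about fixed points. For a prime $p$, put
\[K_p=\Z/p\times\Z/p,\qquad \Gamma_p=G*\langle e_\kappa:\kappa\in K_p\rangle ,\]
where the $e_\kappa$ form a basis of a free group. The group $K_p$ acts on $\Gamma_p$ by fixing $G$ pointwise and translating the indices.

\begin{thmIntro}\label{Sym}
Let $G$ be a non-cyclic torsion-free hyperbolic group and $S$ a sort of $G^{eq}$. For all large enough primes $p$, every element of $S(\Gamma_p)$ fixed by $K_p$ belongs to $S(G)$.
\end{thmIntro}

Each feature of $K_p$ has one use. As a $p$-group, it acts trivially on small sets. As its order is odd, we can avoid automorphisms that invert a cyclic subgroup. As it is not cyclic, it cannot act on a cyclic word by rotations. The first half of the proof in \cite{PPST} turns out to be unnecessary, because definability of the generic type leads directly from a forking formula to a new point of the abelian group.

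Several ideas are borrowed. Summing permuted copies of a new point, taking a prime above Sela's bound, and moving parameters into a standard model by definability of types all come from \cite{PPST}, which builds on \cite{Thesis}. That the symmetries of a cyclic word form a cyclic group is observed in \cite[\S4.2]{Skl}, where it is played against an elementary abelian $2$-group. What we add is the formulation of Theorem~\ref{Sym}, its uniform proof, and the direct passage to foreignness. As in \cite{PPST}, three theorems of Sela are taken as black boxes: stability, elementarity of free factors, and the description of imaginaries. No result of \cite{PPST} or \cite{Skl} on abelian groups or on orbits is used.

Throughout, ``definable'' and ``interpretable'' allow parameters unless we say otherwise.

Section~\ref{Ima} states the background results. Section~\ref{Fix} proves Theorem~\ref{Sym}, and Section~\ref{Ab} applies it to abelian groups. Theorem~\ref{For} is deduced in Section~\ref{Generic}.

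\section{Generic types and imaginaries in torsion-free hyperbolic groups}\label{Ima}

We fix a non-cyclic torsion-free hyperbolic group $G$. Our reference for stability theory is \cite{Pil96}.

\begin{theorem}[Sela]\label{Sela}
Let $H$ be a non-cyclic torsion-free hyperbolic group. Then $Th(H)$ is stable, and $H$ is an elementary subgroup of $H*\Z$.
\end{theorem}

Stability is proved in \cite{Sel8}. The second assertion comes from \cite{Sel7}, and is a special case of the statement given in \cite[Theorem 2.1]{GLS}. Since $H*\Z$ is again torsion-free hyperbolic, it can be iterated. In particular, $G*\langle e_\kappa:\kappa\in X\rangle$ is an elementary subgroup of $\Gamma_p$ for every $X\subseteq K_p$.

The next lemma is known \cite{Poi,Pil08,OH}. We recall the argument, which goes back to Poizat.

\begin{lemma}\label{Gen}
For $H$ as above, the type of $e$ over $H$ in $H*\langle e\rangle$ is the only generic type over $H$.
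\end{lemma}

\begin{proof}
Let $X$ be a generic set definable over $H$. Finitely many left translates of $X$ by elements of $H$ cover $H*\langle e\rangle$, so $he\in X$ for some $h\in H$. Some automorphism fixes $H$ pointwise and sends $he$ to $e$, so $e\in X$. Thus $tp(e/H)$ contains every generic formula over $H$, and so equals every generic type over $H$.
\end{proof}

It follows that $G$ is connected. We write $\gen$ for the unique generic type over a monster model of $Th(G)$. It is definable over $\emptyset$, and it is the unique global nonforking extension of its restriction $p_0^G$ to $\emptyset$.

\subsection{The basic sorts}

We describe all of Sela's sorts in one format, keeping only what the proof needs. For an element $c$ of a torsion-free hyperbolic group, let $Z(c)$ be the centralizer of $c$ if $c\neq1$, and let $Z(1)=\{1\}$. In both cases $Z(c)$ is a cyclic group containing $c$.

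\begin{definition}\label{Basic}
A \emph{list} of length $k$ is a sequence of triples of group elements $t=(c_i,u_i,d_i)_{i\le k}$. Lists $t$ and $t'$ of length $k$ are \emph{close} if for every $i$
\[Z(c'_i)=Z(c_i),\qquad Z(d'_i)=Z(d_i),\qquad u'_i\in Z(c_i)\,u_i\,Z(d_i).\]
Let $E$ be a $\emptyset$-definable equivalence relation on a $\emptyset$-definable set $D$ of lists of a fixed length. We call $D/E$ a \emph{basic sort} if one of the following holds.
\begin{itemize}
\item[(a)] Any two $E$-equivalent lists are close.
\item[(b)] Every $t\in D$ is $E$-equivalent to all its conjugates $gtg^{-1}$, and if $t,t'$ are $E$-equivalent then some conjugate of $t'$ is close to $t$.
\end{itemize}
Here a list is conjugated by conjugating all its entries by the same element.
\end{definition}

Closeness is an equivalence relation, and automorphisms preserve it. Conditions (a) and (b) are first order, so they pass from $G$ to $\Gamma_p$.

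The revised list of Sela's sorts is written out in \cite[\S3.1]{Skl}. It is built from the following relations, where $m,n$ are fixed integers. The last column shows how to write a representative as a triple.
\[
\begin{array}{lll}
\text{equality} & u'=u & (1,u,1)\\
\text{commutation} & Z(c')=Z(c) & (c,1,1)\\
\text{cosets} & u'=u\gamma^n & (1,u,c)\\
\text{bilateral translates} & u'=\gamma^mu\gamma^n & (c,u,c)\\
\text{double cosets} & u'=\gamma^mu\delta^n & (c,u,d)
\end{array}
\]
In the last three rows, $c$ and $d$ are nontrivial and may be replaced by elements with the same centralizers, while $\gamma$ ranges over $Z(c)$ and $\delta$ over $Z(d)$. In those rows the tuples with $c$ or $d$ trivial make up one further class, which we represent by $(1,1,1)$ alone. Each sort on the list is a finite product of such relations, possibly taken up to one simultaneous conjugation. It satisfies (a) if there is no conjugation, and (b) otherwise. The conjugacy classes, cosets and double cosets used in \cite{PPST} are among these sorts.

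Definition~\ref{Basic} puts no restriction on how the multipliers of the various $u_i$ are linked, so it allows more sorts than the list does. This only weakens the following statement.

\begin{theorem}[Sela]\label{Elim}
Let $S$ be a sort of $G^{eq}$. There are an integer $N$, basic sorts $S_1,\dots,S_\ell$, and a relation $R\subseteq S\times S_1\times\dots\times S_\ell$ definable over $G$, such that the fibres $R(s)=\{\bar z:(s,\bar z)\in R\}$ satisfy:
\begin{itemize}
\item[(i)] $|R(s)|\le N$ for every $s\in S$;
\item[(ii)] $R(s)=R(s')$ only if $s=s'$.
\end{itemize}
\end{theorem}

This is Theorem 4.4 of the preprint \cite{SelIm}, which treats both free and torsion-free hyperbolic groups. We use it with the revised list in the form recorded, for free groups, in \cite[\S3.1]{Skl}. By Theorem~\ref{Sela}, properties (i) and (ii) also hold in $\Gamma_p$.

\section{Imaginaries fixed by $\Z/p\times\Z/p$}\label{Fix}

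In this section $p$ is an odd prime, $K=K_p$ and $\Gamma=\Gamma_p$. For $\sigma\in K$, let $f_\sigma$ be the automorphism of $\Gamma$ which is the identity on $G$ and sends each $e_\kappa$ to $e_{\kappa+\sigma}$.

We recall some standard facts on free products (see \cite[Chapter IV]{LS}). Every $w\in\Gamma$ has a unique expression
\[w=g_0x_1g_1\cdots x_mg_m,\qquad g_i\in G,\quad x_i=e_{\kappa_i}^{\pm1},\]
in which $x_ig_ix_{i+1}\neq1$ for $1\le i<m$. We call $(\kappa_1,\dots,\kappa_m)$ the \emph{index sequence} of $w$. It depends only on the double coset $GwG$, and it is empty exactly when $w\in G$. Applying $f_\sigma$ adds $\sigma$ to each of its terms.

The element $w$ is \emph{cyclically reduced} if $m\geq1$ and $x_mg_mg_0x_1\neq1$. An element that cannot be conjugated into $G$ has a cyclically reduced conjugate, and the index sequences of two conjugate cyclically reduced elements differ by a rotation. Finally, an element of $\Gamma$ that commutes with a nontrivial element of $G$ lies in $G$.

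\begin{lemma}\label{Words}
Let $w\in\Gamma$.
\begin{itemize}
\item[(i)] If $f_\sigma(w)\in GwG$ for some $\sigma\neq0$, then $w\in G$.
\item[(ii)] If $f_\sigma(w)$ is conjugate to $w$ for every $\sigma\in K$, then $w$ is conjugate to an element of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $w\notin G$, comparing first indices gives $\kappa_1+\sigma=\kappa_1$, which is false.

(ii) Suppose not. We may take $w$ cyclically reduced, with index sequence $(\kappa_i)_{i\in\Z/m}$. The $r\in\Z/m$ for which $\kappa_{i+r}-\kappa_i$ does not depend on $i$ form a subgroup $P$, and $r\mapsto\kappa_{i+r}-\kappa_i$ is a homomorphism $P\to K$. By hypothesis, for each $\sigma$ the sequence $(\kappa_i+\sigma)_i$ is a rotation of $(\kappa_i)_i$, so this homomorphism is onto. But $P$ is cyclic and $K$ is not.
\end{proof}

\begin{proposition}\label{BasicFix}
Let $D/E$ be a basic sort. Every $E$-class in $\Gamma$ that is fixed by $K$ contains a list with all entries in $G$.
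\end{proposition}

\begin{proof}
Let $t=(c_i,u_i,d_i)_{i\le k}$ be any list in the class. We claim that for each $\sigma\in K$ there is $g_\sigma\in\Gamma$, equal to $1$ in case (a), such that the automorphism $\alpha_\sigma:x\mapsto g_\sigma f_\sigma(x)g_\sigma^{-1}$ satisfies
\begin{equation}\label{Star}
\alpha_\sigma(c_i)=c_i,\qquad \alpha_\sigma(d_i)=d_i,\qquad \alpha_\sigma(u_i)\in Z(c_i)\,u_i\,Z(d_i)\qquad\text{for all }i.
\end{equation}
Indeed, as $p$ is odd we can write $\sigma=2\tau$. Since $f_\tau(t)$ is $E$-equivalent to $t$, there is $g$, equal to $1$ in case (a), such that $\beta:x\mapsto gf_\tau(x)g^{-1}$ sends $t$ to a close list. Then $\beta^2(t)$ is also close to $t$. Moreover $\beta$ preserves the cyclic groups $Z(c_i)$ and $Z(d_i)$, so $\beta^2$ fixes them pointwise. Hence $\alpha_\sigma=\beta^2$ and $g_\sigma=gf_\tau(g)$ are as claimed.

We next arrange that the $g_\sigma$ lie in $G$. This is automatic in case (a), so assume (b). We may suppose that $t$ has a nontrivial entry. Let $c$ be a nontrivial entry among the $c_i$ and $d_i$ if there is one, and a nontrivial $u_i$ otherwise. In both cases (\ref{Star}) gives $\alpha_\sigma(c)=c$ for all $\sigma$. By Lemma~\ref{Words}(ii), $c$ is conjugate into $G$. Replace $t$ by a conjugate, which lies in the same class, so that $c\in G$, and apply the claim to this new list. Now $c=\alpha_\sigma(c)=g_\sigma cg_\sigma^{-1}$, so $g_\sigma\in G$.

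Finally, fix $\sigma\neq0$. By (\ref{Star}) we have $f_\sigma(c_i)\in Gc_iG$ and $f_\sigma(d_i)\in Gd_iG$, so $c_i,d_i\in G$ by Lemma~\ref{Words}(i). Therefore $Z(c_i)$ and $Z(d_i)$ are contained in $G$, and (\ref{Star}) gives $f_\sigma(u_i)\in Gu_iG$. By Lemma~\ref{Words}(i) again, $u_i\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sym}]
Take $R$ and $N$ from Theorem~\ref{Elim}, and let $p>N$ be an odd prime. Suppose that $K$ fixes $s\in S(\Gamma)$. As $R$ is defined over $G$, the group $K$ permutes the set $R(s)$. This set has fewer than $p$ elements and the size of each orbit is a power of $p$, so $K$ fixes every tuple in $R(s)$. By Proposition~\ref{BasicFix}, all these tuples lie in $G^{eq}$. Since $s$ is the only element whose fibre is this finite set, $s$ is definable over $G$. As $G\prec\Gamma$, we get $s\in S(G)$.
\end{proof}

\begin{remark}
The group $K$ cannot be replaced by $\Z/p$, since cyclically permuting $e_1,\dots,e_p$ fixes the conjugacy class of $e_1e_2\cdots e_p$. The prime has to depend on the sort, since the finite set $\{e_\kappa:\kappa\in K\}$ is an imaginary fixed by $K$.
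\end{remark}

\section{Interpretable abelian groups have no new points}\label{Ab}

When $G$ is a free group or an elementary core, the next statement is the main step of \cite{PPST}.

\begin{proposition}\label{NoNew}
Let $(B,+)$ be an abelian group definable in $G^{eq}$. Then $B(G*\langle e\rangle)=B(G)$.
\end{proposition}

\begin{proof}
Choose $p$ as in Theorem~\ref{Sym} for the sort containing $B$, and identify $e$ with the generator $e_0$ of $\Gamma_p$. Let $b\in B(G*\langle e_0\rangle)$. Since $B$ is abelian and its addition is defined over $G$, the element
\[s=\sum_{\sigma\in K_p}f_\sigma(b)\]
is fixed by $K_p$. Hence $s\in B(G)$.

Put $H=G*\langle e_\kappa:\kappa\neq0\rangle$. For $\sigma\ne0$ we have $f_\sigma(b)\in B(G*\langle e_\sigma\rangle)\subseteq B(H)$, so
\[b=s-\sum_{\sigma\neq0}f_\sigma(b)\in B(H).\]
As $\Gamma_p=H*\langle e_0\rangle$, Lemma~\ref{Gen} shows that $e_0$ is generic over $H$, and thus independent from $H$ over $G$. Now $b$ is definable both over $G\cup\{e_0\}$ and over $H$, so it is independent from itself over $G$. It is therefore algebraic over the model $G$, and $b\in B(G)$.
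\end{proof}

\section{Foreignness of the generic type}\label{Generic}

We work in a monster model of $Th(G)^{eq}$ containing $G*\langle e\rangle$ as an elementary subgroup, and use the definition of \cite[\S7.4]{Pil96}.

\begin{definition}
The type $p_0^G$ is \emph{foreign} to a definable set $A$ if, whenever $A$ is defined over a model $M$ and $a$ realizes the nonforking extension of $p_0^G$ to $M$, the element $a$ is independent over $M$ from every $b\in A$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{For}]
Suppose that $A$ is an interpretable abelian group for which this fails, as witnessed by $M$, $a$ and $b$. Then there are a formula $\phi(x,y,\bar z)$ without parameters and a tuple $\bar m$ from $M$ such that $\phi(a,b,\bar m)$ holds but $\phi(x,b,\bar m)\notin\gen$. Enlarging $\bar m$, we may assume that $A=A_{\bar m}$, where $A_{\bar z}$ is a $\emptyset$-definable family of sets with a binary operation.

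Since $\gen$ is definable over $\emptyset$, there is a formula $d\phi(y,\bar z)$ without parameters which holds exactly when $\phi(x,y,\bar z)\in\gen$. Let $\psi(x,y,\bar z)$ be the formula
\[\text{``$A_{\bar z}$ is an abelian group''}\ \wedge\ y\in A_{\bar z}\ \wedge\ \phi(x,y,\bar z)\ \wedge\ \neg d\phi(y,\bar z).\]
By construction,
\begin{equation}\label{Never}
\psi(x,b',\bar m')\notin\gen\quad\text{for all }b'\text{ and }\bar m'.
\end{equation}
On the other hand, $\exists y\,\psi(x,y,\bar m)$ is a formula over $M$ satisfied by $a$, so it belongs to $\gen$. The set of $\bar z$ with $\exists y\,\psi(x,y,\bar z)\in\gen$ is thus nonempty. It is also $\emptyset$-definable, so it contains a tuple $\bar h$ from $G$. In particular $B=A_{\bar h}$ is an abelian group definable in $G^{eq}$.

By Lemma~\ref{Gen}, $e$ satisfies $\exists y\,\psi(x,y,\bar h)$. As $G*\langle e\rangle$ is a model, there is $b'\in B(G*\langle e\rangle)$ such that $\psi(e,b',\bar h)$ holds. By Proposition~\ref{NoNew}, $b'\in G^{eq}$. Since $e$ is generic over $G$, it follows that $\psi(x,b',\bar h)\in\gen$, contradicting (\ref{Never}).
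\end{proof}

\end{document}
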